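# Threshold for soliton emission at an acoustic horizon in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convergent superflow into a particle sink has been observed to self-oscillate, and numerical work has attributed this to a Landau instability. I determine analytically when the breakdown occurs. For the radial Gross-Pitaevskii equation with loss, I prove that the stationary flow cannot terminate before it contains a supersonic region. This condition is not sufficient. For a wide sink, matched asymptotics reduces the near-sonic flow to a Korteweg-de Vries equation with one parameter, the ratio $\rho$ of the surface gravities of the outer and inner horizons. I prove that its stationary solutions end at a finite drive if and only if $\rho\ge1/2$, and solve the borderline case exactly. For $\rho<1/2$ solitons cannot escape into the sink. For $\rho\ge1/2$ the critical depth exceeds its hydrodynamic value by an amount proportional to $(\xi/r_s)^{2(1+\rho)/3}$, where $\xi$ is the healing length and $r_s$ the sink radius.

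---

Landau's criterion [1] ties the decay of a superflow to the speed of sound, but it does not say what the flow does on reaching that speed. For a conservative one-dimensional flow past an obstacle, Hakim [2] showed that the steady state disappears in a saddle-node bifurcation, beyond which solitons are emitted. Near-sonic flows over wide obstacles are described by forced Korteweg-de Vries (KdV) equations [3,4]. Damping can change the outcome: in polariton flows it holds dispersive shocks stationary [5,6].

Tamura, Khlebnikov, Chen, and Hung [7] realized a two-dimensional radial flow driven by three-body loss in an attractive well, and observed self-oscillation. Their Gross-Pitaevskii equation (GPE) calculations found a saddle-node bifurcation at a critical well depth, accompanied by a small supersonic region and by ring-soliton emission. Khlebnikov [8] added a stability analysis and found a second stationary state containing a trapped soliton. Both studies are numerical. Other work treats one-body drains [9,10] and lossless inflow into a singular point [11]. To my knowledge, it has remained open whether a supersonic region is necessary for the breakdown, whether it is sufficient, and what law fixes the critical depth.

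Here I address these questions for rotationally symmetric flows. The deciding quantities are the surface gravities $\kappa_B$ and $\kappa_W$ of the outer (black-hole) and inner (white-hole) horizons, which also set their Hawking temperatures [12]. Results 1–3 below are theorems, proved in the Supplemental Materials. The reduction of the GPE to Eq. (5), to which Results 2 and 3 refer, is an asymptotic derivation without rigorous error bounds.

Set $\hbar=m=1$ and absorb the coupling $g$ into $n=|\psi|^2$, so that the sound speed is $c=\sqrt n$. The model is

$$
i\psi_t=-\tfrac12\nabla^2\psi+(n-h)\psi-\frac{iL(n,r)}{2n}\psi,\qquad h=\mu+V_0e^{-2r^2/r_s^2},\tag{1}
$$

with $\mu>0$ and $V_0\ge0$. The inflow conditions of Refs. [7,8] are $\mathrm{Im}\,\psi=\partial_r\mathrm{Re}\,\psi=0$ at $r=R$. The experiment has $L=\gamma n^3$. I allow any smooth loss with $L(0,r)=0$ and $L_n\equiv\partial L/\partial n>0$ for $n>0$.

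**Result 1.** *For any parameter values, Eq. (1) has at most one stationary flow whose velocity satisfies $|v|\le c$ everywhere. Its Jacobian is nonsingular. The branch through it continues smoothly in $V_0$ and can fold or end only after $|v|>c$ somewhere.*

This establishes in general the correlation noticed in Ref. [7].

To go further, take $\xi/r_s\to0$ with the hydrodynamic flow fixed. The inward flux $Q=-rnv$ then obeys

$$
n+\frac{Q^2}{2r^2n^2}=h,\qquad Q'=rL,\qquad Q\le Q_s\equiv rc_s^3,\qquad c_s^2=\frac{2h}{3}.\tag{2}
$$

Let $V_H$ be the depth at which $Q$ first touches $Q_s$. I assume the generic situation: contact occurs at one interior radius $r_*$, the *throat*, and the coefficients $\sigma^2$ and $Z_*$ below are positive. At the throat, $G(r)=Q_s'-rL(c_s^2,r)$ vanishes. Define there

$$
\sigma^2=\frac{3G'}{4r_*c_*},\qquad \lambda=\frac{L_n}{2}.\tag{3}
$$

Two smooth transonic flows cross at the throat. In terms of $\Delta=c+v$, they are $\Delta\simeq\kappa_B(r-r_*)$ and $\Delta\simeq-\kappa_W(r-r_*)$, where

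$$
\kappa_W\kappa_B=\sigma^2,\qquad \kappa_W-\kappa_B=\lambda .\tag{4}
$$

Loss therefore makes the inner horizon hotter than the outer one, and $\rho=\kappa_B/\kappa_W$ lies in $(0,1)$.

Dispersion matters in a layer of width $d=(8c_*\kappa_W)^{-1/3}\propto r_s(\xi/r_s)^{2/3}$. With $x=(r-r_*)/d$, $\tau=\kappa_Wt$, and $u=\Delta/\kappa_Wd$, Sec. S2 gives

$$
u_\tau+uu_x-u_{xxx}=\rho x-(1-\rho)u .\tag{5}
$$

Write $w=u+x$ and $U=u-\rho x$ for the deviations from the two transonic flows. A stationary solution on the whole line joins the subsonic flow on both sides if

$$
|x|^\rho w\to-b\quad(x\to-\infty),\qquad U\to0\quad(x\to+\infty).\tag{6}
$$

I call it a *throat solution*. The drive $b$ measures the excess depth,

$$
b=\frac{3Z_*(V_0-V_H)}{4r_*c_*\kappa_W^2\,d^{\,1+\rho}},\tag{7}
$$

where $Z_*$ is an integral over the hydrodynamic flow, Eq. (S4).

**Result 2.**

*(a) For $\rho<1/2$, a throat solution exists for every real $b$.*

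*(b) For $\rho=1/2$, one exists if and only if $b<3$. It can be expressed through the Hastings-McLeod solution of Painlevé II.*

*(c) For $1/2<\rho<1$, there are constants $0<b_1\le b_2<\infty$ such that a throat solution exists for all $b\le b_1$, at least two exist for $0<b\le b_1$, and none exists for $b>b_2$.*

The pair in (c) is the counterpart of the ground state and the "droplet" of Ref. [7]. For $\rho\ge1/2$, let $b_c(\rho)\in(0,\infty)$ be the supremum of the drives that admit a throat solution. Equation (7) gives the critical depth to leading order:

$$
V_{\rm cr}-V_H=\frac{4r_*c_*\kappa_W^2}{3Z_*}\,b_c(\rho)\,d^{\,1+\rho}\ \propto\ \Big(\frac{\xi}{r_s}\Big)^{2(1+\rho)/3}.\tag{8}
$$

Dispersion thus always delays the breakdown. The exponent varies continuously from $4/3$, the conservative wide-obstacle value [2], down to $1$ at $\rho=1/2$, where $b_c=3$.

The same threshold governs the dynamics.

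**Result 3.** *Consider a smooth solution of Eq. (5) with polynomially bounded derivatives. Suppose $U\to+\infty$ as $x\to-\infty$ and $U\to0$ as $x\to+\infty$, all uniformly on bounded time intervals. If $\mathcal H=-6\partial_x^2+U$ has a negative eigenvalue $E$ with normalized eigenfunction $\varphi$, then*

$$
\frac{dE}{d\tau}=-E-6(2\rho-1)\int\varphi_x^2\,dx .\tag{9}
$$

*Hence for $\rho\le1/2$, if $\mathcal H\ge0$ initially, then $\mathcal H\ge0$ at all later times.*

The ordinary subsonic flow has $U>0$, so this covers any ramp that starts from it and stays within the range of Eq. (5).

To interpret the result, consider a ring soliton far inside the throat, $w\simeq-3s\,\mathrm{sech}^2[\sqrt s(x-x_s)/2]$ with $x_s\ll-1$. Its velocity is $|x_s|-s$, and it binds a state at $E\simeq(1+\rho)|x_s|-3s/2$. For $\rho<1/2$, the condition $E\ge0$ forces a velocity of at least $(1-2\rho)|x_s|/3$, directed back toward the throat. No soliton escapes into the sink.

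For any localized $w$, Eq. (5) also gives $\partial_\tau\int w^2=(2\rho-1)\int w^2$. A soliton has $\int w^2=24s^{3/2}$, so in the adiabatic approximation [13]

$$
s\propto\exp\!\big[\tfrac23(2\kappa_B-\kappa_W)t\big].\tag{10}
$$

For $\rho>1/2$ the soliton is amplified and runs inward. The criterion for emission is therefore

$$
2\kappa_B>\kappa_W,\qquad\text{or equivalently}\qquad\sigma^2>2\lambda^2 .\tag{11}
$$

These results can be compared with the published numerics. Reference [8] uses $g=0.42$, $r_s=6.5\ \mu$m, $L_3=0.043\ \mu\mathrm m^4/$s, and $\mu\approx k_B\times15.2$ nK. It finds $V_{\rm cr}\approx k_B\times88$ nK, with horizons near $9$ and $10\ \mu$m. The closed formulas of Sec. S2 give the lower bound $V_H\gtrsim k_B\times85$ nK. Evaluated at $88$ nK, they give $r_*\approx9.5\ \mu$m, $d\approx0.6\ \mu$m, $\kappa_W\approx180\ \mathrm s^{-1}$, and $\rho\approx0.98$. The cesium system thus lies well inside the emitting regime.

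The other regime needs stronger loss at the throat. For a one-body loss $L=\Gamma(r)n$ with no well, Eq. (11) reduces to $-d\ln\Gamma/d\ln r>5/3$ at $r_*$. Changing the shape of a loss beam should therefore switch the emission on or off.

In summary, a supersonic region is necessary for the breakdown of a radial sink flow. For a wide sink, soliton emission also requires the outer horizon to be more than half as hot as the inner one, and the same ratio fixes the exponent of the critical depth. I have not derived the oscillation frequency measured in Ref. [7], which involves soliton motion across the whole sink. Stationary states with solitons trapped deep in the sink [8] lie outside Eq. (6). The value of $b_c$ for $\rho>1/2$, the stability of the solutions in Result 2(a), and the effect of azimuthal perturbations remain to be determined.

## References

[1] L. Landau, Phys. Rev. **60**, 356 (1941).
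[2] V. Hakim, Phys. Rev. E **55**, 2835 (1997).
[3] R. Grimshaw and N. Smyth, J. Fluid Mech. **169**, 429 (1986).
[4] A. M. Leszczyszyn, G. A. El, Yu. G. Gladush, and A. M. Kamchatnov, Phys. Rev. A **79**, 063608 (2009).
[5] A. M. Kamchatnov and Y. V. Kartashov, arXiv:1112.4142.
[6] P.-É. Larré, N. Pavloff, and A. M. Kamchatnov, arXiv:1207.1648.
[7] H. Tamura, S. Khlebnikov, C.-A. Chen, and C.-L. Hung, arXiv:2304.10667.
[8] S. Khlebnikov, arXiv:2310.13159.
[9] D. A. Zezyulin and V. V. Konotop, arXiv:1411.7948.
[10] D. Sels and E. Demler, arXiv:1809.10516.
[11] S. Vaidya and M. Kruczenski, arXiv:2411.06678.
[12] W. G. Unruh, Phys. Rev. Lett. **46**, 1351 (1981).
[13] V. I. Karpman and E. M. Maslov, Sov. Phys. JETP **46**, 281 (1977).
[14] S. P. Hastings and J. B. McLeod, Arch. Ration. Mech. Anal. **73**, 31 (1980).
[15] T. Claeys, A. B. J. Kuijlaars, and M. Vanlessen, Ann. Math. **168**, 601 (2008).
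[16] R. M. Miura, J. Math. Phys. **9**, 1202 (1968).
[17] C. S. Gardner, J. M. Greene, M. D. Kruskal, and R. M. Miura, Phys. Rev. Lett. **19**, 1095 (1967).

# Supplemental Materials

## S1. Stationary flows without a supersonic region

A nonzero regular solution has $\psi(0)\ne0$. Then $Q=\int_0^rL\,r'dr'>0$ for $r>0$, so $\psi$ has no zeros. The modulus $f=\sqrt n$ obeys

$$
\nabla^2f=2(H-h)f,\qquad H=n+\frac{Q^2}{2r^2n^2},\qquad f'(0)=f'(R)=0 .\tag{S1}
$$

*Uniqueness.* Up to a phase, a solution is fixed by $f(0)$. Suppose $f_1(0)>f_2(0)$ and flow 2 is nowhere supersonic. As long as $f_1>f_2$, we have $Q_1\ge Q_2$. The function $H$ increases with $Q$, and it increases with $n$ above the sonic density. Hence $H_1>H_2$, and

$$
[r(f_1'f_2-f_1f_2')]'=2rf_1f_2(H_1-H_2)>0 .
$$

So $f_1/f_2$ keeps increasing, which contradicts the condition at $R$.

*Nonsingularity.* A zero mode $\delta\psi=\psi(\eta+i\vartheta)$ satisfies $\eta'(R)=\vartheta(R)=0$ and

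$$
(rn\eta')'=2rn\Big[2(c^2-v^2)\eta+\frac{v^2\delta Q}{Q}\Big],\qquad \delta Q=2\int_0^rnL_n\eta\,r'dr' .
$$

Let $|v|\le c$. If $\eta(0)>0$, the right side is positive near the origin and nonnegative while $\eta>0$. Then $\eta'(R)>0$, a contradiction. The case $\eta(0)<0$ follows by a change of sign. If $\eta(0)=0$, the mode is a constant phase rotation, and $\vartheta(R)=0$ removes it.

*Continuation.* Evaluating Eq. (S1) at the extrema of $f$ gives $\frac23\min h\le n\le\max h$ when $|v|\le c$. Such flows therefore form a compact set for bounded $V_0$. The implicit function theorem continues the branch through each of them, which proves Result 1.

## S2. Reduction near the throat

The Riemann variables $J_\pm=v\pm2c$ of Eq. (1) obey exactly

$$
[\partial_t+(v\pm c)\partial_r]J_\pm=h'\mp\Big(\frac{cv}{r}+\frac Lc\Big)+\partial_r\frac{\nabla^2c}{2c}.\tag{S2}
$$

Since $c_s'=h'/3c_s$, we have $G/rc_s=h'+c_s^2/r-L/c_s$, which vanishes at $r_*$.

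Measure lengths in units of $r_s$ and speeds in units of $c_*$, and put $\epsilon=d/r_s$. In the layer, $r-r_*$ and $\Delta$ are $O(\epsilon)$ and $\partial_t=O(1)$. The dispersive term is then $O(\epsilon)$.

The lower equation reads $-2c_*\partial_rJ_-=2h'+O(\epsilon)$. With no sound incident from outside at this order, $J_-=-3c_s(r)+o(\epsilon)$. Therefore

$$
c=c_s+\tfrac13\Delta,\qquad v=-c_s+\tfrac23\Delta,\qquad J_+=c_s+\tfrac43\Delta .
$$

At order $\epsilon$, the upper equation becomes

$$
\tfrac43(\Delta_t+\Delta\Delta_r)=\frac{G}{rc_s}-\frac\Delta3\Big(\frac{h'}{c}+\frac cr-\frac L{c^2}+2L_n\Big)+\frac{\Delta_{rrr}}{6c}.
$$

The first three terms in the bracket cancel because $G(r_*)=0$. This leaves

$$
\Delta_t+\Delta\Delta_r-\frac{\Delta_{rrr}}{8c_*}=\sigma^2(r-r_*)-\lambda\Delta .\tag{S3}
$$

The solutions linear in $r-r_*$ give Eq. (4), and rescaling gives Eq. (5).

*Matching.* Vary Eq. (2) about the critical flow, and set $Z=\partial_{V_0}Q-j$ with $j=Q\,\partial_{V_0}h/v^2$. Then

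$$
\Big(1-\frac{v^2}{c^2}\Big)\partial_{V_0}n=-\frac{v^2Z}{Q},\qquad Z'+\beta Z=-j',\qquad \beta=\frac{L_n|v|}{c^2-v^2},
$$

with $Z(0)=-j(0)$. Just inside the throat, $c^2-v^2\simeq2c_*\kappa_W(r_*-r)$, so $\beta\simeq(1-\rho)/(r_*-r)$. Put $I(r)=\exp\int_0^r\beta$. It follows that $Z\simeq Z_*(r_*-r)^{1-\rho}$, where

$$
Z_*=-\Big[j(0)+\int_0^{r_*}Ij'\,dr\Big]\lim_{r\to r_*}\frac{(r_*-r)^{\rho-1}}{I(r)} .\tag{S4}
$$

The integral converges because $\rho>0$. Using $\delta\Delta\simeq3\delta n/2c_*$,

$$
\delta\Delta\simeq-\frac{3Z_*(V_0-V_H)}{4r_*c_*\kappa_W}\,(r_*-r)^{-\rho}.
$$

This gives Eq. (7) and the first condition in Eq. (6). The second condition selects the subsonic branch outside the throat. Dispersion away from the layer shifts $V_H$ only by $O(\epsilon^3)$, which is negligible against $\epsilon^{1+\rho}$.

*Three-body loss.* Here $G=Q_s'-\gamma Q_s^2/r$. Define $a=4r_*^2/r_s^2$ and $\Lambda=\gamma r_*c_*^3$. The throat lies at $a(1-\mu/h)=\frac23(1-\Lambda)$, and

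$$
\lambda=\frac{3\Lambda c_*}{2r_*},\qquad
\sigma^2=\frac{3c_*^2}{4r_*^2}\Big\{(1-\Lambda)\big[a-2-\tfrac23(1-\Lambda)\big]-\Lambda^2\Big\}.
$$

The parameters of Ref. [8] give $a\approx8.5$ and $\Lambda\approx0.025$. Because $n\le h$ in Eq. (2), the flow stays subsonic whenever $\gamma\int_0^rh^3r'dr'<Q_s(r)$ for all $r$. This elementary integral yields the quoted bound on $V_H$.

*One-body loss.* For $L=\Gamma(r)n$ and $V_0=0$, the loss amplitude serves as the control parameter. The throat has $r_*\Gamma=c_*$. With $p=-d\ln\Gamma/d\ln r$, one finds $\lambda=c_*/2r_*$ and $\sigma^2=\frac34(p-1)c_*^2/r_*^2$. Equation (11) becomes $p>5/3$.

## S3. Shooting for stationary solutions

I use a shooting argument in the spirit of Ref. [14]. The stationary equation has the equivalent forms

$$
w'''=uw'-\rho w,\qquad U'''=uU'+U,\qquad u=w-x=U+\rho x .\tag{S5}
$$

Define

$$
M=U''-\tfrac12U^2-\rho xU,\qquad P=UU''-\tfrac12U'^2-\tfrac13U^3-\tfrac12\rho xU^2 .
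$$

They obey $M'=(1-\rho)U$ and $P'=(1-\rho/2)U^2$. For a constant level $e$, put $C(e,x)=2eM-2P+e^3/3+\rho xe^2$. Then

$$
C(U(x),x)=U'(x)^2,\qquad \partial_xC(e,x)=(e-U)\,[(2-\rho)U+\rho e].\tag{S6}
$$

Say that a solution *runs away* if $u,U,U',U''>0$ at some point. Say that it is *trapped* if $U<e<0$ and $C(e,x)<0$ at some point, for some $e$. Both conditions are open in the initial data.

**Lemma 1.** *Continued to the right, a solution does exactly one of three things. It runs away and blows up at finite $x$; or it is trapped, global, and has $\limsup U<0$; or it is global and $U\to0$.*

*Proof.* The runaway inequalities persist by Eq. (S5). They imply $U''\ge U^2/2-\mathrm{const}\,(1+U)$ with $U$ growing at least linearly, so $U$ blows up.

On a bounded interval $P$ is bounded below. Where $U<0$, the inequality $C(U,x)\ge0$ gives $|U|\le\mathrm{const}\,(1+M_-^{1/2})$, where $M_-$ is the negative part of $M$. Together with $M'=(1-\rho)U$, this bounds $M$ and $U$ from below. If $U$ is unbounded above on the interval, then $U''=M+U^2/2+\rho xU$ shows that the solution runs away. Every other solution is therefore global.

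While $U<e<0$, the function $C(e,x)$ decreases. Once it is negative, $U$ cannot reach $e$. Conversely, $\limsup U<e<0$ drives $C(e,x)$ to $-\infty$, so such a solution is trapped.

Now take a solution that neither runs away nor is trapped, and restrict to $x>0$. At a critical point of $U$ we have $U'''=U$. A critical point with $U>0$ and $U''\ge0$ would lead to runaway. One with $U<0$ and $U''\le0$ would lead to trapping.

If $U$ eventually has one sign, it is therefore eventually monotone. A negative limit means trapping. A positive limit gives $U''\to\infty$ and runaway. Hence $U\to0$.

Otherwise $U$ has arbitrarily large zeros, at which $P\le0$. Then $P$ is bounded and $\int^\infty U^2<\infty$. Between zeros, $p=|U|^{1/2}$ obeys

$$
p''=\frac{P}{2p^3}\pm\frac{p^3}6+\frac{\rho xp}{4}\ \ge\ -\frac{\mathrm{const}}{p^3}-\frac{p^3}{6}.
$$

Fix $\delta>0$. A hump of height $p_0\ge\delta$ stays above $p_0/2$ over a length at least $c_\delta/p_0$. It thus contributes at least a fixed amount to $\int U^2$. There are only finitely many such humps, so $U\to0$. ∎

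On the left, put $y=-x$, $\chi=y^{\rho-1}$, and $\tilde M=w_{yy}-w^2/2-yw$. Then $\tilde M_y=-(1-\rho)w$. The combination $F=\chi\tilde M-\chi_yw_y+\chi_{yy}w$ obeys $F_y=\chi_{yyy}w-\chi_yw^2/2$.

If $y^\rho w\to-b$, then $\chi\tilde M\to b$ and $w_{yy}=o(y^{1-\rho})$. By interpolation, $w_y=o(y^{1/2-\rho})$. Hence

$$
b=F(y)+\int_y^\infty\big(\chi_{yyy}w-\tfrac12\chi_yw^2\big)\,dy' .\tag{S7}
$$

**Lemma 2.** *Fix $B$, take $Y$ large, and put $\omega=y^{-\rho}+Y^{3/4}e^{Y-y}$. For $|b|\le B$ and $|A|\le Y^{3/4}$ there is a solution on $y\ge Y$ with $w=A$ at $y=Y$ and $y^\rho w\to-b$ uniformly. It depends continuously on $(A,b)$. It satisfies $w=O(\omega)$, $w_y=O(y^{1/2}\omega)$, and $w_{yy}=O(y\omega)$, with constants independent of $Y$. The member $A=Y^{3/4}$ runs away.*

*Proof.* Equation (S7) reads $\mathcal Lw=-by^{1-\rho}+N[w]$, where

$$
\mathcal L=-\partial_y^2-\frac{1-\rho}{y}\partial_y+y-\frac{(1-\rho)(2-\rho)}{y^2},
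$$

$$
N[w]=-\tfrac12w^2+y^{1-\rho}\int_y^\infty\big(\chi_{yyy}w-\tfrac12\chi_yw^2\big)\,dy' .
$$

For large $Y$, $\mathcal L$ obeys the maximum principle and $\mathcal L\omega\ge y\omega/2$. Use the norm $\|w\|=\sup|w|/\omega$. The decaying solution of $\mathcal Lw=f$ with boundary value $A$ then has $\|w\|\le\max(2\|f/y\|,1)$.

The weight $\omega$ decreases and is at most $2Y^{3/4}$. On the ball $\|w\|\le2B+2$, the map $w\mapsto N[w]/y$ therefore has size and Lipschitz constant $O(Y^{-1/4})$. The contraction principle gives a unique solution in this ball, continuous in $(A,b)$. The barrier $y^{-1-\rho}$ shows that $w+by^{-\rho}=O(y^{-1-\rho})$ at fixed $Y$. The derivative bounds follow from the equation and interpolation.

Let $A=Y^{3/4}$. There is a length $l$, independent of $Y$, such that $w\le A/2$ at $y=Y+l$. So some point in $[Y,Y+l]$ has $w\ge A/2$ and $w_y\le-A/2l$. There $w_{yy}=yw+O(Y^{3/2})>0$, and all four runaway inequalities hold. ∎

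By uniqueness, each member of this family also belongs to the families with much larger $Y$. Lemma 1 and the connectedness of an interval give the following principle: *between a runaway value of $A$ and a trapped value lies a throat solution.*

## S4. The cases $\rho<1/2$ and $\rho=1/2$

The quantity $\tilde P=ww''-\frac12w'^2-\frac13w^3+\frac12xw^2$ obeys $\tilde P'=(\frac12-\rho)w^2$.

*Proof of Result 2(a).* Take $A=-Y^{3/4}$. Lemma 2 gives $\tilde P=O(Y^{1-2\rho})$ at $y=2Y$. It also gives $|w|\ge Y^{3/4}/2$ over a length of order $Y^{-1/2}$, so $\int_Y^{2Y}w^2dy\ge\mathrm{const}\times Y$.

For large $Y$, it follows that $\tilde P>0$ at $x=-Y$ and at all later points. Since $\tilde P\le0$ at any zero of $w$, the solution keeps $w<0$. Thus $U<-(1+\rho)x$, and the solution is trapped. The principle of Sec. S3 now gives a throat solution. ∎

*Proof of Result 2(b).* The equation $q_\alpha''=\hat xq_\alpha+2q_\alpha^3-\alpha$ has a real solution with $q_\alpha\sim\sqrt{-\hat x/2}$ as $\hat x\to-\infty$ and $\hat xq_\alpha\to\alpha$ as $\hat x\to+\infty$. For $\alpha>-1/2$ it has no real poles (Ref. [15], Theorem 1.1; Ref. [14] for $\alpha=0$).

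For $b<3$, take $\alpha=1/2-b/3$ and apply a Miura map [16]:

$$
q(x)=2^{-1/3}q_\alpha(2^{-1/3}x),\qquad U=6(q'+q^2),\qquad w=U+\tfrac32x .
$$

The Painlevé equation becomes $w'=2qw+b$. Two more derivatives give $w'''=(U'w+2Uw')/3$, which is Eq. (S5) at $\rho=1/2$. On the right, $U\to0$. On the left, $q\sim\sqrt y/2$, and $w'=2qw+b$ gives $\sqrt y\,w\to-b$. So this is a throat solution.

Conversely, suppose that a throat solution has $b\ge3$. Then $\tilde P\equiv-b^2/2$. The function $q=(w'-b)/2w\sim\sqrt y/2$ satisfies $q'=-q^2+w/6-x/4$. Continue $q$ to the right by this equation, and put $S=w-12q^2-3x$. Then

$$
S'+2qS=b-3,\qquad q'=q^2+\frac x4+\frac S6 .
$$

As $x\to-\infty$, $S=O(y)$ while $\exp(2\int q)$ vanishes faster than any power. Integrating the first equation gives $S\ge0$. The second then forces $q\to+\infty$ at a finite $x$. There $w\ge12q^2+3x$ diverges, a contradiction. ∎

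## S5. The case $\rho>1/2$

**Lemma 3.** *Let $1/2<\rho<1$ and $b_0>0$. For a solution on the whole line with $b\ge b_0$, $w$ decreases to a first minimum $w(x_m)=-D<0$. The numbers $|x_m|$, $D$, and $w''(x_m)$ are bounded by a constant depending only on $\rho$ and $b_0$.*

*Proof.* Far to the left $w<0<u$, so Eq. (S5) forbids a positive local maximum of $w'$. Also $w'\to0$. If $w'$ were positive at points arbitrarily far to the left, $w$ would increase from its limit $0$, contradicting $w<0$. So $w'\le0$ initially.

While $w'\le0$, the function $z=-w'\ge0$ obeys $z''<uz$. By Sturm comparison,

$$
u\le-k^2\ \text{ cannot hold on an interval of length }\pi/k\text{ on which }w<0,\ w'\le0 .\tag{S8}
$$

Since $u<-x$ there, $w'$ must change sign, and $x_m$ exists. If $y_m=-x_m>0$, inserting $-D\le w<0$ in Eq. (S7) gives

$$
b\le y_m^{\rho-1}\,[w''(x_m)+y_mD].\tag{S9}
$$

Define $k=\max(|u|^{1/2},(w'')^{1/4},|x|^{1/5})$ at $x_m$. Suppose that $k\to\infty$ along a sequence of solutions. Put $\zeta=k(x-x_m)$ and $\hat u=u/k^2$, and note that $x_m<-u(x_m)\le k^2$. A subsequence converges, with its derivatives, to a solution of

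$$
\hat u'''=\hat u\hat u'+\Phi,\qquad \hat u'(0)=0,\qquad \Phi=-\rho\lim x_m/k^5\ge0 ,
$$

with $\hat u'\le0$ for $\zeta<0$.

The limit cannot have a point with $\hat u>2$ and $\hat u',\hat u''>0$, because the original solutions would then run away. This excludes $\Phi>0$, since $\hat u''=\hat u^2/2+\Phi\zeta+\mathrm{const}$. Thus $\Phi=0$, and $\hat u$ is even, nondecreasing for $\zeta>0$, and bounded. By the normalization of $k$, three cases remain.

*Case 1: $\hat u\equiv-1$.* This contradicts Eq. (S8).

*Case 2: $\hat u\equiv1$.* Here $1\le y_m\le k^5$, so Eq. (S9) gives $w''(x_m)+k^5D\ge b_0$. Consider $z=w'$ on $[x_m,x_m+1]$. While $z$ increases, $w\le-D+z$ and $u\ge u(x_m)-1$. Hence $z''\ge k^2z/4+\rho D$, so $z$ keeps increasing, and

$$
z(x_m+1)\ge\frac{2w''(x_m)}{k}\sinh\frac k2+\frac{4\rho D}{k^2}\Big(\cosh\frac k2-1\Big)\to\infty .
$$

The solution runs away, a contradiction.

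*Case 3: $\hat u=\nu-3\nu\,\mathrm{sech}^2(\sqrt\nu\,\zeta/2)$ with $\nu>0$.* Because $w<0$ to the left of $x_m$, we have $-x_m\ge(\nu-o(1))k^2$. The soliton therefore sits on the level

$$
e_0=\nu k^2-\rho x_m\ge(1+\rho-o(1))\,\nu k^2
$$

of $U$.

Fix a large $\zeta_0$ and put $\delta=e^{-\sqrt\nu\zeta_0}$. At the point $x_1$ where $\zeta=\zeta_0$, we have $u>\nu k^2/2$, $U>0$, and $U'>0$. While $U'>0$ beyond $x_1$, we must have $U''\le0$ to avoid runaway. Since $U'''\ge U(x_1)>0$ there, $U'$ must vanish at a first point $x_2$. Put $e=U(x_2)$. Integrating $U'''\ge\nu k^2U'/2$ gives

$$
0\le e-U(x_1)\le\frac{2|U''(x_1)|}{\nu k^2}=O(\delta)k^2 .
$$

Hence $e=e_0+O(\delta)k^2$.

To the left of $x_m$, $U$ decreases from $+\infty$, so it equals $e$ at a unique point $x_3$. Equation (S6) gives

$$
\int_{x_3}^{x_2}(e-U)\,[2e-(2-\rho)(e-U)]\,dx=-U'(x_3)^2\le0 .\tag{S10}
$$

Outside the core $|\zeta|\le\zeta_0$, monotonicity gives $0<U\le e$, so the integrand is nonnegative. In the core,

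$$
\int(e-U)\,dx\simeq12\nu^{1/2}k,\qquad\int(e-U)^2dx\simeq24\nu^{3/2}k^3 ,
$$

with relative errors $O(\zeta_0\delta)+o(1)$. The left side of Eq. (S10) is therefore at least

$$
24\nu^{3/2}k^3\,\big[(1+\rho)-(2-\rho)-O(\zeta_0\delta)-o(1)\big].
$$

For $\rho>1/2$ and large $\zeta_0$ this is positive, a contradiction.

Thus $k$ is bounded, and so is $D=-u(x_m)-x_m$. ∎

*Proof of Result 2(c).*

*Large $b$.* Apply Lemma 3 with $b_0=1$. If $x_m\le-1$, Eq. (S9) bounds $b$. Otherwise, the bounded data at $x_m$ and the inequality $|w|\le D$ bound $w'$ and $w''$ at $x=-1$. Equation (S7) at $y=1$ then bounds $b$. This gives $b_2$.

*Small $b\ge0$.* For $A=b=0$ the solution is $w\equiv0$, which is trapped. By openness, $A=0$ remains trapped for $0\le b\le b_1$, with some $b_1>0$. A throat solution lies between it and $A=Y^{3/4}$.

Now fix $b\in(0,b_1]$ and enlarge $Y$; the trapped solution stays in the family. The member $A=-Y^{3/4}$ has either $x_m\le-Y$ or $D\ge Y^{3/4}$. By Lemma 3 it cannot be global, so it runs away. There is thus a throat solution on each side of the trapped one.

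*Negative $b$.* It suffices to show that some member does not run away, since that member is either trapped or a throat solution. Suppose that all run away. Let $\mathcal G$ be the closed set of $A$ for which $w'\ge0$ everywhere. It contains no $A<0$. We show that it is open and nonempty, which is a contradiction.

First note the following fact. If $w>0$ on $x\le x_1<0$ and $w'(x_1)>0$, then $w'>0$ on $x\le x_1$. Indeed, $w'$ is strictly concave wherever $w'\le0$ in this range, so a zero would force $w'\to-\infty$ on the left.

For $A\in\mathcal G$ we have $w>0$. Also $w'>0$, because a zero of $w'$ would be a minimum of $w'$ with $w'''=-\rho w<0$. Nearby members have $w>0$ far to the left, by the uniform limit in Lemma 2. They have $w'>0$ from there up to their runaway point, and hence beyond it. By the fact above, $\mathcal G$ is open.

Finally, take $A=Y^{3/4}$ with $Y$ large. Then

$$
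(\mathcal L+w/2)\,w\ge|b|y^{1-\rho}-O(\omega/y^2)>0 ,
$$

so the maximum principle gives $w>0$ on $y\ge Y$. Applying the fact above at the runaway point found in Lemma 2 shows that $A\in\mathcal G$. ∎

## S6. Time-dependent flows

Equation (5) is equivalent to

$$
U_\tau=(U_{xxx}-UU_x)-\rho xU_x-U .
$$

The essential spectrum of $\mathcal H$ is $[0,\infty)$. A negative eigenvalue is simple and has an exponentially decaying eigenfunction, so $E_\tau=\int\varphi^2U_\tau\,dx$. Write $K=\int\varphi_x^2\,dx$.

The KdV part of $U_\tau$ is isospectral [17]. To check this, note that $\Omega=\varphi^2$ obeys $\Omega_{xxx}=\frac23(U-E)\Omega_x+\frac13U_x\Omega$ and $\int U_x\Omega=0$. Integration by parts then gives $\int\Omega\,(U_{xxx}-UU_x)=0$.

The virial identity gives $\int xU_x\varphi^2=12K$, and the eigenvalue equation gives $\int U\varphi^2=E-6K$. Hence

$$
E_\tau=-12\rho K-E+6K ,
$$

which is Eq. (9).

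For $\rho\le1/2$, the product $e^\tau E$ is nondecreasing while $E<0$. If the lowest eigenvalue is negative at some time, it therefore stays negative when followed backward to the initial time. This proves Result 3. ∎
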